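\documentclass[10pt]{amsart}
\usepackage{amssymb,geometry,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\title[Very degenerate diffusion in the plane]{Gradient continuity for\\ very degenerate diffusion equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65, 35K67, 35B65, 35B53}
\keywords{Degenerate parabolic equations, strictly convex functionals, continuity of the gradient, Liouville theorem.}

\begin{document}

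\begin{abstract}
We study the equation $u_t=\dv\nabla F(\nabla u)$ in two space variables, with $F$ strictly convex. We show that the spatial gradient of a solution is continuous as soon as it is bounded, for a class of integrands that contains every such $F\in C^{1,\alpha}$ and every such $F$ which is locally uniformly convex outside a finite set. This gives the parabolic counterparts of the theorems of De Silva--Savin and Lacombe--Lamy, under weaker assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
Let $F:\R^2\to\R$ be strictly convex, let $\Omega\subset\R^2$ be open and let $I$ be an open interval. We consider the gradient flow of $\int F(\nabla u)\,dx$, that is,
\begin{equation}\label{eq}
u_t=\dv\nabla F(\nabla u),\qquad\mbox{ in }I\times\Omega,
\end{equation}
and we ask whether a bounded spatial gradient must be continuous.

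For stationary solutions, this is a degenerate form of Hilbert's 19th problem. Let $\D_-$ and $\D_+$ be the closed sets where $D^2F$ fails to have, locally, a positive lower bound and an upper bound, respectively. De Silva and Savin \cite{DS} proved that Lipschitz minimizers are $C^1$ if $\D_-$ is finite, or if $\D_-\cap\D_+$ is empty. For $F\in C^1$, Lacombe and Lamy \cite{LL} showed that it suffices for $\D_-\cap\D_+$ to be finite. Building on \cite{La}, Lamy and Tione \cite{LT} allowed certain curves in this set, and Lledos \cite{Ll} treated a large class of sums of functions of one variable. We refer to Mooney's survey \cite{Mo2} for background and open problems.

Much less is known about the evolution. The case $F(\xi)=|\xi|^p$ is due to DiBenedetto and Friedman \cite{DF}, and Tsubouchi \cite{Ts} dealt with $|\xi|+|\xi|^p$. For integrands vanishing on a convex body, \cite{BDGP,St} show that the gradient is continuous up to the values it takes in that body. In these works, ellipticity is lost only on a \emph{convex} set. This restriction comes from the method: convex functions of $\nabla u$ are subsolutions of the linearized equation, but they cannot tell a set from its convex hull.

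The stationary theory gets past the convex hull by means of the inequality $\det D^2u\le 0$, the conjugate function and the Courant--Lebesgue lemma. None of these can be used in the same way for \eqref{eq}. To our knowledge, no parabolic version of the results of \cite{DS,LL} has been obtained, even when $F$ is smooth and $D^2F$ is positive outside a finite set. The purpose of this paper is to prove one.

\subsection{Main result}
We do not always require $F$ to be differentiable. By a \emph{Lipschitz solution} of \eqref{eq} we mean a function $u$ with $u,\nabla u\in L^\infty_{\rm loc}(I\times\Omega)$, for which there is a measurable \emph{flux} $\sigma$ such that
\[
\sigma\in\partial F(\nabla u)\ \mbox{ a.\,e.}\qquad\mbox{ and }\qquad u_t=\dv\sigma\ \mbox{ in the sense of distributions}.
\]
We call a point $\xi_0\in\R^2$ \emph{admissible} if at least one of the following conditions holds in some disc $B$ centered at $\xi_0$:
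\begin{itemize}
\item[(H1)] there exist $p\ge2$ and $c>0$ such that
\[
\langle\sigma-\sigma',\xi-\xi'\rangle\ge c\,|\xi-\xi'|^p,\qquad\mbox{ for all }\xi,\xi'\in B,\ \sigma\in\partial F(\xi),\ \sigma'\in\partial F(\xi');
\]
\item[(H2)] there exists $0<\alpha\le1$ such that $F\in C^{1,\alpha}(B)$.
\end{itemize}
The exponents may depend on $\xi_0$. We denote by $\mathcal N_F$ the closed set of non-admissible points. For $z=(t,x)$ and $z'=(t',x')$ we set
\[
d(z,z')=\max\big\{|t-t'|^{1/2},\,|x-x'|\big\},\qquad Q_r(z)=(t-r^2,t+r^2)\times B_r(x),\qquad Q_r=Q_r(0).
\]

\begin{main}
Let $F:\R^2\to\R$ be strictly convex, and assume one of the following:
\begin{itemize}
\item[(a)] $F\in C^1(\R^2)$ and $\mathcal N_F$ is totally disconnected (possibly empty);
\item[(b)] outside a finite set, every point satisfies {\rm(H1)} with $p=2$.
\end{itemize}
Then every Lipschitz solution of \eqref{eq} satisfies $\nabla u\in C^0(I\times\Omega)$. Moreover, for every $M>0$ there is a modulus of continuity $\varpi$, depending only on $F$ and $M$, such that if $|\nabla u|\le M$ in $Q_{3R}(z_0)\subset I\times\Omega$, then
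\[
|\nabla u(z)-\nabla u(z')|\le\varpi\left(\frac{d(z,z')}{R}\right),\qquad\mbox{ for all }z,z'\in Q_R(z_0).
\]
\end{main}

\begin{rem}[The assumptions]
Condition (b) says that $\D_-$ is finite, as in \cite[Theorem 1.2]{DS}. It allows corners, as in $F(\xi)=|\xi|^2+\sum_{i=1}^n|\xi-\xi_i|$. Since $\mathcal N_F\subset\D_-\cap\D_+$, condition (a) contains the assumption of \cite{LL} that $\D_-\cap\D_+$ is finite. It is considerably weaker. For instance, it holds for \emph{every} strictly convex $F\in C^{1,\alpha}_{\rm loc}$, and for every $F\in C^1$ with a modulus of convexity of power type, whatever the size of $\D_-\cap\D_+$.
\end{rem}

\begin{rem}[Limits of the result]
Strict convexity is necessary: if $F$ is affine on a segment, there are stationary solutions whose gradient jumps across a line. In dimension $4$, Mooney \cite{Mo1} found a singular Lipschitz minimizer for a strictly convex $F$. We do not know whether strict convexity alone is enough for the Main Theorem.
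\end{rem}

\subsection{Technical aspects of the proof}
We never differentiate \eqref{eq}. Instead, we apply De Giorgi's truncations to differences of solutions. If a superlevel set of such a difference is thin, then the difference has a gradient of definite size on a definite part of that set. Strict monotonicity then provides the coercivity that ellipticity would normally give.

The first use of this observation is that entire solutions with bounded gradient do not depend on time. We then prove that they are affine. In case (b), this follows from \cite{DS}. In case (a), we combine the bound on $\int|\det D\sigma|$ from \cite[proof of Proposition 3.3]{DS} with a contact set argument in the manner of \cite{Sa}, in which paraboloids are replaced by dilations of the Legendre transform $F^*$. The concentration of the Jacobian at a point and the stability of the gradient under uniform convergence, which enter this argument, have close analogues in \cite{LT}.

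Thus a solution is close to an affine function at every small scale. Its slope might still drift from one scale to the next, and most of the work is to show that an admissible slope stops the drift. Under (H1), we obtain a De Giorgi iteration by integrating the energy estimates for $u(t,x+s\,e)-u(t,x)$ against $ds/s$. Under (H2), the coercivity concerns the flux rather than the gradient. In the stationary case one would pass to the conjugate equation, as in \cite{LL}. Here we first improve the modulus of continuity of $u$ in time, by comparing $u$ with its dilations, an idea that goes back to \cite{BC}. The flux is then nearly divergence free at small scales, and its averages on segments can replace the difference quotients of the conjugate function.

Finally, a drifting slope describes a continuum, which cannot lie in $\mathcal N_F$.

\subsection{Plan of the paper}
Section \ref{sec:2} contains the energy estimate and two elementary lemmas. In Section \ref{sec:3} we classify entire solutions. Sections \ref{sec:4} and \ref{sec:5} deal with solutions close to an affine function, under (H1) and (H2) respectively. The Main Theorem is proved in Section \ref{sec:6}.

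\section{Preliminaries}\label{sec:2}

\subsection{Local solutions}
Throughout, $F$ is strictly convex and $M\ge1$. If $Q$ is a cylinder or $\R\times\R^2$, we write $u\in\Sol_M(Q)$ when $u$ is a Lipschitz solution in $Q$, with a flux $\sigma$, and
\[
|u(z)-u(z')|\le M\,d(z,z')\quad\mbox{ for }z,z'\in Q,\qquad |\sigma|\le M\quad\mbox{ a.\,e. in }Q.
\]
Fix a non-negative $\phi\in C_0^\infty(B_1)$ with integral $1$. The equation gives
\begin{equation}\label{mean}
\left|\int\big(u(t,x+\rho\, y)-u(t',x+\rho\, y)\big)\,\phi(y)\,dy\right|\le C\,\|\sigma\|_{L^\infty}\,\frac{|t-t'|}{\rho}.
\end{equation}
Taking $\rho=\min\{1,|t-t'|^{1/2}\}$, we see that a Lipschitz solution with $|\nabla u|\le M$ in $Q_3$ belongs to $\Sol_{M'}(Q_2)$, with $M'=M'(F,M)$.

The classes $\Sol_M$ are preserved by translations, by the addition of constants and by the scaling $u(r^2t,r\,x)/r$. If $\sigma_0\in\partial F(\xi_0)$, then $u-\langle\xi_0,x\rangle$ is a solution for the integrand $F(\xi_0+\xi)-\langle\sigma_0,\xi\rangle$, with flux $\sigma-\sigma_0$. We call this operation a \emph{tilt}. It preserves (a) and (b).

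The graph $\Gamma=\{(\xi,\sigma):|\xi|\le M,\ \sigma\in\partial F(\xi)\}$ is compact. By strict convexity, for every $\delta>0$ there is $\mu(\delta)\in(0,1]$ such that
\begin{equation}\label{mu}
\langle\sigma-\sigma',\xi-\xi'\rangle\ge\mu(\delta),\qquad\mbox{ for all }(\xi,\sigma),(\xi',\sigma')\in\Gamma\mbox{ with }|\xi-\xi'|\ge\delta.
\end{equation}
Constants $C,c>0$ may always depend on $F$ and $M$. We write $|\xi|_\infty=\max\{|\xi_1|,|\xi_2|\}$.

\subsection{Differences of solutions}
\begin{lm}[Energy estimate]\label{lm:energy}
Let $u,\tilde u\in\Sol_M(Q)$ have fluxes $\sigma,\tilde\sigma$, and set
\[
w=\tilde u-u,\qquad \D=\langle\tilde\sigma-\sigma,\nabla w\rangle\ge0.
\]
For $k\in\R$, $t_1<t_2$ and every Lipschitz $\eta$ with compact support in $Q$, we have
\begin{equation}\label{identity}
\begin{split}
\left[\frac12\int(w-k)_+^2\,\eta\,dx\right]_{t_1}^{t_2}&+\int_{t_1}^{t_2}\!\!\int_{\{w>k\}}\D\,\eta\,dx\,dt\\
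&=\int_{t_1}^{t_2}\!\!\int\Big(\frac12\,(w-k)_+^2\,\eta_t-(w-k)_+\,\langle\tilde\sigma-\sigma,\nabla\eta\rangle\Big)\,dx\,dt.
\end{split}
\end{equation}
In particular, if $w-k\le m$ in $Q_R(z)\subset Q$, with $m\ge0$, then for $0<r<R$
\begin{equation}\label{energy}
\iint_{Q_r(z)\cap\{w>k\}}\D\le C\left(\frac{m}{R-r}+\frac{m^2}{(R-r)^2}\right)|Q_R(z)\cap\{w>k\}|.
\end{equation}
\end{lm}
\begin{proof}
Mollify $w_t=\dv(\tilde\sigma-\sigma)$ in $x$, multiply by $(w_\varepsilon-k)_+\,\eta$ and integrate by parts. Since $\nabla w=0$ a.\,e. on $\{w=k\}$, we can let $\varepsilon\to0$. A standard cut-off function then gives \eqref{energy}.
\end{proof}

\begin{lm}[Compactness]\label{lm:compact}
Let $u_n\in\Sol_M(Q_{R_n})$, with $u_n(0)=0$ and $R_n\to\infty$. Along a subsequence, $u_n\to u\in\Sol_M(\R\times\R^2)$ locally uniformly, $\nabla u_n\to\nabla u$ a.\,e., and the fluxes converge weakly-$*$ to a flux of $u$.
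\end{lm}
\begin{proof}
We may assume that $u_n\to u$ locally uniformly and $\sigma_n\rightharpoonup\sigma$ weakly-$*$. Apply \eqref{energy} to $w=u_n-u_m$, with $k=-2\,\|w\|_{L^\infty(Q_R)}$. By \eqref{mu}, the gradients form a Cauchy sequence locally in measure. We can therefore pass to the limit in the inequalities $F(\xi)\ge F(\nabla u_n)+\langle\sigma_n,\xi-\nabla u_n\rangle$.
\end{proof}

\begin{lm}[Crossing a level]\label{lm:cross}
Let $w$ be $L$-Lipschitz in $B_{2\rho}(x)$. If $w(x)\ge k+\delta$ with $\delta>0$, and $w(y)\le k$ for some $y\in\overline{B_\rho(x)}$, then
\[
\int_{B_{2\rho}(x)\cap\{w>k\}}|\nabla w|\,dx\ge\frac{\delta^2}{4\,L}.
\]
\end{lm}
\begin{proof}
Translate the segment $[x,y]$ orthogonally to itself, in either direction, by at most $\delta/(4L)\le\rho/4$. On each translate, $(w-k)_+$ varies by at least $\delta/2$. Now use Fubini's theorem.
\end{proof}

\section{Entire solutions}\label{sec:3}

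\subsection{Independence of time}
\begin{lm}[Thin superlevel sets are empty]\label{lm:thin}
Let $u,\tilde u\in\Sol_M(\R\times\R^2)$ and assume that $w=\tilde u-u$ is bounded from above. Suppose that there are $k\in\R$ and $\rho>0$ such that, at every time, every closed disc of radius $\rho$ contains a point where $w\le k$. Then $w\le k$ everywhere.
\end{lm}
\begin{proof}
Fix $0<\delta\le\rho$. In this proof the constants may depend on all the data except $R$. Let $l\ge k$ and suppose that $w(t_0,x_0)>l+\delta$. For $|t-t_0|^{1/2}\le\delta/(4M)$ we have $w(t,x_0)\ge l+\delta/2$, and Lemma \ref{lm:cross} gives
\[
\int_{B_{2\rho}(x_0)\cap\{w(t,\cdot)>l\}}|\nabla w(t,x)|\,dx\ge\frac{\delta^2}{32\,M}.
\]
Since $|\nabla w|\le2M$, we have $|\nabla w|\ge c$ on a subset of measure at least $c$. By \eqref{mu}, the integral of $\D$ over $Q_{2\rho}(t_0,x_0)\cap\{w>l\}$ is thus bounded below by a positive constant. We integrate in $(t_0,x_0)$ and use \eqref{energy}. For large $R$, this gives
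\[
|Q_R\cap\{w>l+\delta\}|\le C\iint_{Q_{2R}\cap\{w>l\}}\D\le\frac CR\,|Q_{3R}\cap\{w>l\}|.
\]
Five iterations yield $|Q_R\cap\{w>k+5\,\delta\}|\le C\,R^{-5}\,R^4$. We let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:stat}
Every $u\in\Sol_M(\R\times\R^2)$ is independent of $t$.
\end{prop}
\begin{proof}
For $h\in\R$, the function $w=u(t+h,x)-u(t,x)$ is bounded. By \eqref{mean}, Lemma \ref{lm:thin} applies with every $k>0$. Thus $w\le0$ for every $h$.
\end{proof}

\subsection{A Liouville theorem}
If $\sigma$ is a divergence free field in a disc, its \emph{conjugate function} $v$ is defined by $\nabla v=(-\sigma_2,\sigma_1)$. We recall two classical facts.

\begin{lm}\label{lm:degree}
Let $F$ be smooth and uniformly convex. Let $u$ be a smooth stationary solution in a disc, with flux $\sigma$ and conjugate function $v$, and set $\Phi=(u,v)$. Let $B$ be a disc compactly contained in the domain. Then:
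\begin{enumerate}
\item $\sigma(B)$ is contained in the convex hull of $\sigma(\partial B)$;
\item if $x_0\in B$ and $\Psi(x)=\Phi(x)-\Phi(x_0)-D\Phi(x_0)(x-x_0)$ does not vanish on $\partial B$, then $\deg(\Psi,B,0)\ge2$.
\end{enumerate}
\end{lm}
\begin{proof}
The function $v$ solves the Euler--Lagrange equation of the integrand $\zeta\mapsto F^*(\zeta_2,-\zeta_1)$. Its directional derivatives therefore satisfy the maximum principle, which gives (1).

We have $\sigma-\sigma(x_0)=A\,\nabla\Psi_1$, with $A$ smooth, symmetric and positive definite. Hence $\dv(A\,\nabla\Psi_1)=0$ and $\det D\Psi=\langle A\,\nabla\Psi_1,\nabla\Psi_1\rangle\ge0$. Also $\Psi_1\not\equiv0$, since otherwise $\Psi\equiv0$. By \cite{HW}, $\Psi_1$ vanishes at $x_0$ to a finite order $j\ge2$. The leading Taylor term of $\Psi$ consists of a homogeneous solution of the equation with constant matrix $A(x_0)$ and of its conjugate. Up to orientation preserving linear maps, it is the complex power of exponent $j$. So $x_0$ is an isolated zero of index $j$. The rest of $B$ contributes a non-negative degree, because $\det D\Psi\ge0$.
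\end{proof}

\begin{prop}\label{prop:liouville}
Assume that $F\in C^1(\R^2)$, or that {\rm(b)} holds. Then every $u\in\Sol_M(\R\times\R^2)$ is an affine function of $x$ alone.
\end{prop}
\begin{proof}
By Proposition \ref{prop:stat}, $u=u(x)$. After averaging in time, we may take $\sigma=\sigma(x)$, with $\dv\sigma=0$.
\vskip.2cm\noindent
{\bf Step 1: regularization}. Choose $H(\xi)=a\,|\xi|^2-b$, with $a>0$, such that $H\le F-1$ in $B_{M+1}$ and $H\ge F+1$ in $B_{M+3}\setminus B_{M+2}$. Let $\psi$ be smooth and convex, with $\psi(\tau)=|\tau|/2$ for $|\tau|\ge1$. We replace $F$ by $(F+H)/2+\psi(F-H)$ in $B_{M+3}$, and by $H$ elsewhere. This leaves $F$ unchanged in $B_{M+1}$, and preserves strict convexity, $C^1$ regularity and (b).

Let $F_n$ be the standard mollification of $F$ at scale $1/n$. Then $D^2F_n>0$ everywhere and $D^2F_n=2\,a\,{\rm Id}$ outside $B_{M+3}$. Moreover, $F_n\to F$ and $F_n^*\to F^*$ uniformly.

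For $R>0$, let $u_n$ minimize $\int_{B_R}F_n(\nabla\,\cdot\,)$ in $u+W_0^{1,2}(B_R)$, and let $\sigma_n=\nabla F_n(\nabla u_n)$. The functions $u_n$ are smooth in $B_R$ and $\fint_{B_R}|\nabla u_n|^2\le C$. They converge weakly in $W^{1,2}(B_R)$ to the unique minimizer for $F$, which is $u$. For every unit vector $e$, the function $(\partial_eu_n-M-3)_+$ is harmonic where it is positive, hence subharmonic. It follows that
\begin{equation}\label{lip}
|\nabla u_n|+|\sigma_n|\le L\quad\mbox{ in }B_{R/2},\qquad\mbox{ with $L$ independent of $n$ and $R$}.
\end{equation}
{\bf Step 2: the case (b)}. We use \cite[Theorem 1.2]{DS}, which states the following. Suppose that a smooth strictly convex integrand has Hessian larger than $1/j$ on open sets $O_j$, which increase with $j$ and cover $\overline{B_L}$ up to a finite set. Then the gradient of an $L$-Lipschitz minimizer in $B_1$ has a modulus of continuity in $B_{1/2}$ which depends only on the sets $O_j$, on $L$ and on the Lipschitz constant of the integrand in $B_L$.

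Under (b), the same sets $O_j$ work for all the $F_n$. By \eqref{lip} and scaling, the oscillation of $\nabla u$ on $B_r$ is bounded by a quantity which tends to $0$ with $r/R$. Letting $R\to\infty$, we conclude that $u$ is affine.
\vskip.2cm\noindent
{\bf Step 3: concentration of the Jacobian}. From now on $F\in C^1$, so that $\nabla F$ is a homeomorphism with inverse $\nabla F^*$. Suppose that $u$ is not affine. Then there are $r_0,\delta_0>0$ such that, for every $R>r_0$, the oscillation of $\nabla u_n$ on $B_{r_0}$ is at least $\delta_0$ for large $n$.

The matrix $D\sigma_n=D^2F_n(\nabla u_n)\,D^2u_n$ has real eigenvalues and zero trace. Thus
\[
\dv\dv(\sigma_n\otimes\sigma_n)=-2\det D\sigma_n\ge0,
\]
and \eqref{lip} gives $\int_{B_{R/4}}|\det D\sigma_n|\le C$. Given an integer $m\ge2$, take $R=4\,r_0\,m^{2m}$ and $n=n(m)\ge m$ large. On one of the annuli $\{r_0\,m^{2i}<|x|<r_0\,m^{2i+2}\}$, $0\le i<m$, the integral of $|\det D\sigma_n|$ is at most $C/m$.

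We rescale by $r_0\,m^{2i+1}$. This produces smooth solutions $U_m$ in $\overline{B_m}$ for the integrands $F_{n(m)}$, with fluxes $\Sigma_m$ and conjugate functions $V_m$, which satisfy the bound \eqref{lip} and
\begin{equation}\label{conc}
\kappa_m:=-\det D\Sigma_m\ge0,\qquad\int_{B_m\setminus B_{1/m}}\kappa_m\,dx\to0,\qquad\mathop{\rm osc}_{B_1}\nabla U_m\ge\delta_0.
\end{equation}
Up to constants and a subsequence, $\Phi_m=(U_m,V_m)$ converges locally uniformly to some $\Phi=(U,V)$. Since $\nabla F_n\to\nabla F$ uniformly, the proof of Lemma \ref{lm:compact} lets us assume that $\nabla U_m\to\nabla U$ and $\Sigma_m\to\Sigma=\nabla F(\nabla U)$ almost everywhere. So $U$ is an entire stationary solution, with conjugate function $V$.
\vskip.2cm\noindent
{\bf Step 4: contact points}. For $\lambda\ne0$, we say that $x$ is a \emph{$\lambda$-contact point} if
\begin{equation}\label{contact}
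\frac{U(x')-U(x)}{\lambda}+F^*\Big(\Sigma(x)-\frac{x'-x}{\lambda}\Big)-F^*(\Sigma(x))\ge0,\qquad\mbox{ for every }x'\in\R^2.
\end{equation}
Let $P$ be a compact set such that $\sup_{B_{1/m}}{\rm dist}(\Sigma_m,P)\to0$. We claim that
\begin{equation}\label{claim}
\mbox{almost every $x$ with $x+\lambda\,\Sigma(x)\notin\lambda\,P$ is a $\lambda$-contact point.}
\end{equation}
Let $A_m\subset B_m$ be the set of $\lambda$-contact points for $U_m$ and $F_{n(m)}$, with $x'$ restricted to $B_m$. The map $X_m(x)=x+\lambda\,\Sigma_m(x)$ has Jacobian $J_m=1-\lambda^2\kappa_m$. The second order condition for a minimum gives $J_m\ge0$ on $A_m$.

Take a continuous $\varphi\ge0$ with compact support in $\R^2\setminus\lambda P$. For large $m$ and every $y$ in this support, the function
\[
x'\mapsto \frac{U_m(x')}{\lambda}+F_{n(m)}^*\Big(\frac{y-x'}{\lambda}\Big)
\]
attains its minimum over $\overline{B_m}$ at an interior point $x$, because the second term grows quadratically. This point satisfies $X_m(x)=y$ and $x\in A_m$. Moreover, $X_m$ has degree $1$ at $y$, since $|X_m(x)-x|\le|\lambda|\,L$. The area formula and the degree formula give
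\[
\int_{A_m}\varphi(X_m)\,J_m\,dx\ge\int\varphi\,dy=\int_{B_m}\varphi(X_m)\,J_m\,dx.
\]
Consequently,
\[
\int_{B_m\setminus A_m}\varphi(X_m)\,dx\le\lambda^2\int_{B_m}\varphi(X_m)\,\kappa_m\,dx.
\]
The right-hand side tends to $0$ by \eqref{conc}, as $\varphi(X_m)=0$ on $B_{1/m}$ for large $m$. Along a subsequence, almost every $x$ with $\varphi(x+\lambda\,\Sigma(x))>0$ therefore belongs to $A_m$ for large $m$. Passing to the limit in the contact inequality proves \eqref{claim}.
\vskip.2cm\noindent
{\bf Step 5: uniform convergence away from the origin}. We first use \eqref{claim} with $P=\overline{B_L}$. Let $x_0\ne0$ and $\lambda=|x_0|/(4L)$. Almost every point near $x_0$ is a contact point for both $\lambda$ and $-\lambda$. If $x_j\to x_0$ are such points and $\Sigma(x_j)\to\zeta$, then
\[
\lambda\,\Big[F^*(\zeta)-F^*\Big(\zeta-\frac h\lambda\Big)\Big]\le U(x_0+h)-U(x_0)\le\lambda\,\Big[F^*\Big(\zeta+\frac h\lambda\Big)-F^*(\zeta)\Big].
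\]
Thus $U$ is differentiable at $x_0$ and $\zeta=\nabla F(\nabla U(x_0))$, whatever the sequence. It follows that $\Sigma$ is continuous, and $\Phi$ is $C^1$, in $\R^2\setminus\{0\}$.

Next, $\nabla U_m\to\nabla U$ uniformly on $\partial B_1$. Otherwise, along a subsequence, there are $x_m\to x_0\in\partial B_1$ with $\nabla U_m(x_m)\to\xi'\ne\xi=\nabla U(x_0)$. The maps $\Phi_m(x)-\Phi_m(x_m)-D\Phi_m(x_m)(x-x_m)$ then converge locally uniformly to a map of the form $\Lambda\,(x-x_0)+o(|x-x_0|)$, where
\[
\det\Lambda=\langle\nabla F(\xi)-\nabla F(\xi'),\xi-\xi'\rangle>0.
\]
For large $m$, they have degree $1$ on a small fixed disc centered at $x_0$. This contradicts Lemma \ref{lm:degree}(2).
\vskip.2cm\noindent
{\bf Step 6: conclusion}. Let now $P$ be the convex hull of $\Sigma(\partial B_1)$. By Step 5 and Lemma \ref{lm:degree}(1), we have $\sup_{B_1}{\rm dist}(\Sigma_m,P)\to0$. Hence \eqref{claim} applies to $P$. By the last condition in \eqref{conc}, $P$ is not a single point, so it has at least two extreme points.

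An extreme point has the form $\Sigma(x)$, with $|x|=1$. The points $\Sigma(x)+x/\lambda$ lie outside $P$ either for all $\lambda>0$ or for all $\lambda<0$. By \eqref{claim} and continuity, \eqref{contact} holds at $x$ for all these $\lambda$. We multiply it by $|\lambda|$ and let $|\lambda|\to\infty$. This shows that the graph of $U$ lies on one side of its tangent plane at $x$.

We thus have two affine functions $\ell_1,\ell_2$ with different slopes, each lying on one side of $U$. As $\ell_1-\ell_2$ changes sign, they lie on the same side. Suppose that $U\ge\max\{\ell_1,\ell_2\}$, the other case being symmetric. Then
\[
w:=\frac{\ell_1+\ell_2}{2}-U\le-\frac{|\ell_1-\ell_2|}{2}.
\]
Affine functions are solutions, so Lemma \ref{lm:thin} applies to $w$ with \emph{every} $k\in\R$. This is impossible.
\end{proof}

\begin{cor}\label{cor:flat}
Assume {\rm(a)} or {\rm(b)}. For every $\varepsilon>0$ there is $\theta\in(0,1/2)$ such that the following hold for all $u\in\Sol_M(Q_1)$ and $0<r\le\theta$:
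\begin{enumerate}
\item $\fint_{Q_r}\big|\nabla u-\fint_{Q_r}\nabla u\big|\le\varepsilon$;
\item if $0\in\partial F(0)$ and $|\fint_{K_r}\sigma|_\infty\le\theta$, where $K_r=(-r^2,r^2)\times(0,r)^2$, then $|u(0,r\,e)-u(0,0)|\le\varepsilon\,r$ for every unit vector $e$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that there are counterexamples with $\theta=1/n$, and rescale them by $r$. By Lemma \ref{lm:compact} and Proposition \ref{prop:liouville}, a subsequence converges to a linear function $\langle\xi,x\rangle$, and the gradients converge almost everywhere. This proves (1). In case (2), the limit flux takes values in the closed convex set $\partial F(\xi)$ and has mean zero on $K_1$. So $0\in\partial F(\xi)$, and $\xi=0$ by strict convexity.
\end{proof}

\section{Gradient estimate under a lower bound on convexity}\label{sec:4}

In this section $u\in\Sol_M(Q_2)$. We set $\E=\{\pm e_1,\pm e_2\}$ and
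\[
D_s^eu(t,x)=\frac{u(t,x+s\,e)-u(t,x)}{s},\qquad Y(k,r)=|Q_r\cap\{|\nabla u|_\infty>k\}|.
\]
For $k\ge0$ and $0<\delta\le1$, let $\omega(k,\delta)$ be the largest number in $[0,1]$ which is a lower bound for $\langle\sigma-\sigma',\xi-\xi'\rangle$ over all $(\xi,\sigma),(\xi',\sigma')\in\Gamma$ such that
\begin{equation}\label{pair}
\langle\xi,e\rangle=|\xi|_\infty\ge k+2\,\delta\quad\mbox{ and }\quad\langle\xi',e\rangle\le k+\delta,\qquad\mbox{ for some }e\in\E.
\end{equation}
Clearly $\omega(k,\delta)\ge\mu(\delta)$. The next three lemmas use only the strict convexity of $F$.

\begin{lm}\label{lm:scales}
Let $0<r<R\le1$ and $0<s_0\le1$. If $D_{s_0}^eu\le k$ in $Q_R$ for every $e\in\E$, then
\[
Y(k+2\,\delta,r)\le\frac{C}{\delta\,\omega(k,\delta)\,(R-r)^2}\,\sum_{e\in\E}\int_0^{s_0}|Q_R\cap\{D_s^eu>k\}|\,ds.
\]
\end{lm}
\begin{proof}
Let $\D_s^e$ be the quantity $\D$ of Lemma \ref{lm:energy} for $\tilde u=u(t,x+s\,e)$. Estimate \eqref{energy} at the level $k\,s$, with $m=M\,s$, gives
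\begin{equation}\label{Ds}
\iint_{Q_r\cap\{D_s^eu>k\}}\D_s^e\le\frac{C\,s}{(R-r)^2}\,|Q_R\cap\{D_s^eu>k\}|.
\end{equation}
Let $z=(t,x)\in Q_r$ and $e\in\E$ be such that $\partial_eu(z)=|\nabla u(z)|_\infty>k+2\,\delta$, and set $g(s)=D_s^eu(z)$. For almost every such $z$, we have $g(0^+)>k+2\,\delta$, $g(s_0)\le k$ and
\[
s\,g'(s)=\partial_eu(t,x+s\,e)-g(s),\qquad\mbox{ for a.\,e. }s\in(0,s_0).
\]
Let $T$ be the set of $s\in(0,s_0)$ where $k<g<k+\delta$ and $g'<0$. Since $\int_T|g'|\,ds\ge\delta$ and $|s\,g'|\le2M$, we get $\int_Tds/s\ge\delta/(2M)$. For almost every $s\in T$, the pair $\nabla u(z)$, $\nabla u(t,x+s\,e)$ satisfies \eqref{pair}. Hence
\[
\int_0^{s_0}\D_s^e(z)\,1_{\{D_s^eu>k\}}(z)\,\frac{ds}{s}\ge\frac{\delta\,\omega(k,\delta)}{2\,M}.
\]
We integrate in $z$, sum over $e$ and use \eqref{Ds}.
\end{proof}

\begin{lm}\label{lm:gain}
For $0<r<R\le1$ we have
\[
Y(k+3\,\delta,r)\le\frac{C}{\delta^4\,\omega(k+\delta,\delta)\,(R-r)^2}\,Y(k,R)^{5/4}.
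\]
\end{lm}
\begin{proof}
Write $Y=Y(k,R)$, which we may assume positive, and $\rho=(R-r)/4$. Let $s\le\rho$. If $D_s^eu(t,x)>k+\delta/2$, then $\partial_eu(t,\cdot)>k$ on a fraction at least $\delta/(2M)$ of the segment $[x,x+s\,e]$. By Fubini's theorem,
\begin{equation}\label{fub}
|Q_{R-\rho}\cap\{D_s^eu>k+\delta/2\}|\le\frac{2\,M}{\delta}\,Y.
\end{equation}
If $D_s^eu(z)>k+\delta$ at some $z\in Q_{R-2\rho}$, then the set in \eqref{fub} contains $Q_{\delta s/(4M)}(z)$, and so $s^4\le C\,\delta^{-5}\,Y$. Set $s_0=C_0\,\delta^{-5/4}\,Y^{1/4}$, with $C_0$ large.

If $s_0\le\rho$, it follows that $D_{s_0}^eu\le k+\delta$ in $Q_{R-2\rho}$. We then conclude by Lemma \ref{lm:scales}, applied with $k+\delta$ and $R-2\rho$, together with \eqref{fub}. If $s_0>\rho$, we simply use $Y(k+3\,\delta,r)\le Y\le Y\,s_0/\rho$.
\end{proof}

The following consequence will be needed in Section \ref{sec:5}.

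\begin{lm}\label{lm:ahead}
For all $a,N>0$ there are $\varepsilon,C>0$ with the following property. If $0<s\le1$ and $D_s^eu\le\varepsilon$ in $Q_1$ for every $e\in\E$, then $Y(a,1/2)\le C\,s^N$.
\end{lm}
\begin{proof}
Choose an integer $J\ge1$ with $(5/4)^J\ge N$, and let $\varepsilon=\delta=\min\{1,a/(3J+3)\}$. Lemma \ref{lm:scales} gives $Y(3\,\delta,3/4)\le C\,s$. Now apply Lemma \ref{lm:gain} $J$ times, using $\omega\ge\mu(\delta)$.
\end{proof}

\begin{prop}\label{prop:H1}
Assume that {\rm(H1)} holds at the origin. For every $a>0$ there is $\varepsilon>0$ such that, if $u\in\Sol_M(Q_2)$ and $\fint_{Q_2}|\nabla u|\le\varepsilon$, then $|\nabla u|_\infty\le a$ a.\,e. in $Q_{1/2}$.
\end{prop}
\begin{proof}
Let (H1) hold in $B_\rho$, with $\rho\le1$. We may assume $a\le\rho/4$. Suppose that $k+2\,\delta\le a$ and that $\xi,\xi'$ satisfy \eqref{pair}. If $|\xi|_\infty\ge\rho/2$, then $|\xi-\xi'|\ge\rho/4$. The same is true if $|\xi|_\infty<\rho/2$ and $\xi'\notin B_\rho$. In the remaining case both points lie in $B_\rho$. Therefore
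\[
\omega(k,\delta)\ge\min\{c\,\delta^p,\mu(\rho/4)\}.
\]
Set $Y_j=Y\big(a\,(1-2^{-j-1}),\,1/2+2^{-j-1}\big)$. Lemma \ref{lm:gain} gives $Y_{j+1}\le C\,2^{(p+6)j}\,Y_j^{5/4}$, where $C$ also depends on $a$. Since $Y_0\le C\,\varepsilon$, the sequence $Y_j$ tends to $0$ when $\varepsilon$ is small enough.
\end{proof}

\section{Gradient estimate under a H\"older condition on the flux}\label{sec:5}

In this section we assume (a) or (b), and also that $F\in C^{1,\alpha}(B_\rho)$ with $\nabla F(0)=0$. We set
\[
q=1+\frac1\alpha\ge2,\qquad\beta=\frac\alpha6,\qquad\B=\{|\nabla u|_\infty>\rho/4\}.
\]
Let $(\xi,\sigma),(\xi',\sigma')\in\Gamma$ with $|\xi|_\infty\le\rho/4$, and let $|\zeta|\le\rho/2$. Then
\[
F(\xi)+\langle\sigma,\xi'-\xi\rangle+\langle\sigma',\xi+\zeta-\xi'\rangle\le F(\xi+\zeta)\le F(\xi)+\langle\sigma,\zeta\rangle+C\,|\zeta|^{1+\alpha}.
\]
We take $\zeta$ in the direction of $\sigma'-\sigma$, with $|\zeta|=c\,|\sigma'-\sigma|^{1/\alpha}$ and $c$ small. This gives $|\sigma'-\sigma|^q\le C\,\langle\sigma'-\sigma,\xi'-\xi\rangle$. Consequently, a solution in $\Sol_M$ satisfies, at almost every $z$,
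\begin{equation}\label{coco}
|\sigma'-\sigma(z)|^q\le C\,\langle\sigma'-\sigma(z),\xi'-\nabla u(z)\rangle+C\,1_\B(z),\qquad\mbox{ for all }(\xi',\sigma')\in\Gamma.
\end{equation}

\subsection{Regularity in time}
\begin{lm}\label{lm:time}
Let $u\in\Sol_M(Q_1)$, and let $s>0$ be small, depending on $F$ and $M$. If $|\B\cap Q_{1/2}|\le s^7$, then
\[
|u(t+h,x)-u(t,x)|\le C\,s^{1+\beta},\qquad\mbox{ for all }(t,x)\in Q_{1/4},\ |h|\le5\,s^2.
\]
\end{lm}
\begin{proof}
After a translation, we may assume that $(t,x)=(0,0)$, $u(0,0)=0$ and $|\B\cap Q_{1/4}|\le s^7$. Let $T=s^{1-\beta}$ and $\lambda=(1+h/T)^{1/2}$, so that $|\lambda-1|\le5\,s^{1+\beta}$. The function
\[
\tilde u(t,x)=\frac1\lambda\,u\big(\lambda^2\,(t+T)-T,\,\lambda\,x\big)
\]
belongs to $\Sol_M(Q_{1/5})$. On $[-T,0]\times B_{1/8}$, the difference $w=\tilde u-u$ satisfies
\[
|w|\le C\,s,\qquad|w(-T,\cdot)|\le C_1\,s^{1+\beta},\qquad w(0,0)=\frac{u(h,0)}{\lambda}.
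\]
Fix an integer $J\ge10/\alpha$. For $0\le j\le J$, set
\[
k_j=(C_1+j)\,s^{1+\beta},\qquad r_j=\frac18-\frac{j}{16\,J},\qquad X_j=\big|\big((-T,0)\times B_{r_j}\big)\cap\{w>k_j\}\big|.
\]
Let $\chi=\chi(x)$ be a cut-off function between $B_{r_{j+1}}$ and $B_{r_j}$. We use \eqref{identity} with $k=k_j$, $t_1=-T$, $t_2\le0$ and $\eta=\chi^q$ on this time interval. The term at $t_1$ vanishes. By Young's inequality and \eqref{coco}, on $\{w>k_j\}$ the integrand of the right-hand side is at most
\[
C\,s\,|\tilde\sigma-\sigma|\,\chi\le\D\,\chi^q+C\,s^{1+\alpha}+C\,1_\B.
\]
It follows that
\[
\sup_{-T<t<0}\int_{B_{r_{j+1}}}(w-k_j)_+^2\,dx\le C\,s^{1+\alpha}\,X_j+C\,s^7.
\]
Chebyshev's inequality now gives
\[
X_{j+1}\le\frac{C\,T}{s^{2+2\beta}}\,\big(s^{1+\alpha}X_j+s^7\big)\le C\,s^{\alpha/2}\,X_j+C\,s^5,
\]
whence $X_J\le C\,s^5$. If we had $w(0,0)>k_J+s^{1+\beta}$, then $X_J\ge c\,s^{4+4\beta}$, because $w$ is $2M$-Lipschitz with respect to $d$. As $4\,\beta<1$, this is impossible for small $s$. The same argument applies to $-w$.
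\end{proof}

\subsection{Averages of the flux on segments}
For $s>0$ we define $G_s=(G_s^1,G_s^2)$ by
\[
G_s^1(t,x)=\fint_{t-s^2}^{t+s^2}\fint_0^s\sigma_1(t',x+\tau\,e_2)\,d\tau\,dt',\qquad
G_s^2(t,x)=\fint_{t-s^2}^{t+s^2}\fint_0^s\sigma_2(t',x+\tau\,e_1)\,d\tau\,dt'.
\]
Fix $t$ and $s$. We denote by a bar the average over $(t-s^2,t+s^2)$, and we write $\Delta_s\varphi(x)=\varphi(x+s\,e_2)-\varphi(x)$. Since
\[
\dv\bar\sigma=f:=\frac{u(t+s^2,\cdot)-u(t-s^2,\cdot)}{2\,s^2},
\]
we have, in the sense of distributions,
\begin{equation}\label{gradG}
s\,\nabla G_s^1(t,x)=\Big(-\Delta_s\bar\sigma_2(x)+\int_0^sf(x+\tau\,e_2)\,d\tau,\ \Delta_s\bar\sigma_1(x)\Big).
\end{equation}
A symmetric formula holds for $G_s^2$. In particular, $G_s$ has a Lipschitz representative, with $|\nabla G_s|\le C/s$ and $|\partial_tG_s|\le C/s^2$.

\begin{lm}[From one scale to the next]\label{lm:step}
There exist $\theta,\gamma,s_*>0$ with the following property. If $u\in\Sol_M(Q_3)$, $0<s\le s_*$ and $|G_{2s}|_\infty\le k\le\theta$ in $Q_2$, then
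\[
|G_s(0,0)|_\infty\le k+s^\gamma.
\]
\end{lm}
\begin{proof}
We set
\[
b=\frac\beta q,\qquad\gamma=\frac{b}{8\,q+8},\qquad\delta=s^{2\gamma},\qquad g=G_s^1(0,\cdot),
\]
and we prove that $g(0)\le k+s^\gamma$ for small $s$. The bounds for $-G_s^1$ and $\pm G_s^2$ are obtained in the same way. All bars refer to $t=0$.
\vskip.2cm\noindent
{\bf Step 1: the set $\B$ is small}. Take $\varepsilon$ from Lemma \ref{lm:ahead}, with $a=\rho/4$ and $N=8$. Then take $\theta$ from Corollary \ref{cor:flat}. For $z\in Q_1$, the mean of $\sigma_i$ on $z+K_{2s}$ is a mean of values of $G_{2s}^i$. Thus Corollary \ref{cor:flat}(2) gives $D_{2s}^eu\le\varepsilon$ in $Q_1$, and so
\[
|\B\cap Q_{1/2}|\le C\,s^8\le s^7.
\]
We may therefore use Lemma \ref{lm:time}. In particular, the integral of $f$ in \eqref{gradG} is bounded by $C\,s^\beta$ for $x\in B_{1/5}$.
\vskip.2cm\noindent
{\bf Step 2: the flux is nearly constant in time}. Let $y\in B_{1/5}$ and $|h|\le5\,s^2$. The function $w=u(t+h,x)-u(t,x)$ satisfies $|w|\le C\,s^{1+\beta}$ in $Q_{8s}(0,y)$. We apply \eqref{energy} at the level $-2\,C\,s^{1+\beta}$, and then \eqref{coco}. This gives
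\[
\fint_{Q_{4s}(0,y)}|\sigma(t+h,x)-\sigma(t,x)|^q\,dt\,dx\le C\,s^\beta+C\,s^3.
\]
By H\"older's inequality and an integration in $h$, we get
\begin{equation}\label{E}
\fint_{B_{4s}(y)}E\,dx\le C\,s^b,\qquad\mbox{ where }\ E(x)=\fint_{-4s^2}^{4s^2}\Big(|\sigma(t,x)-\bar\sigma(x)|+1_\B(t,x)\Big)\,dt.
\end{equation}
{\bf Step 3: the superlevel sets of $g$ are thin}. Consider
\[
H(x)=\frac{g(x)+g(x+s\,e_2)}{2}-G_{2s}^1(0,x).
\]
We have $|H(x)|\le\fint_0^{2s}E(x+\tau\,e_2)\,d\tau$ almost everywhere, hence $\fint_{B_s(y)}|H|\le C\,s^b$. Since $H$ is bounded and $C/s$-Lipschitz, this implies $|H(y)|\le C\,s^{b/3}\le\delta$. Therefore
\begin{equation}\label{thin}
\min\{g(y),\,g(y+s\,e_2)\}\le k+\delta,\qquad\mbox{ for every }y\in B_{1/5}.
\end{equation}
{\bf Step 4: an energy estimate for $g$}. Let $l\ge0$, and let $0\le\eta\le1$ be a Lipschitz function supported in $B_{1/5}$, with $|\nabla\eta|\le C$. In the identity
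\[
\int\Big((\Delta_s\bar u)_{x_1}\,\psi_{x_2}-(\Delta_s\bar u)_{x_2}\,\psi_{x_1}\Big)\,dx=0
\]
we insert $\psi=s\,(g-l)_+\,\eta$. By \eqref{gradG} and Step 1,
\[
\int_{\{g>l\}}\langle\Delta_s\bar\sigma,\Delta_s\nabla\bar u\rangle\,\eta\,dx\le C\,s^\beta\,|\{g>l\}\cap{\rm spt}\,\eta|.
\]
Set $\widetilde E(x)=s^\beta+E(x)+E(x+s\,e_2)$. From \eqref{gradG}, Jensen's inequality and \eqref{coco}, we also have
\[
|s\,\nabla g|^q\le C\fint_{-s^2}^{s^2}\langle\Delta_s\sigma,\Delta_s\nabla u\rangle\,dt+C\,\widetilde E\le C\,\langle\Delta_s\bar\sigma,\Delta_s\nabla\bar u\rangle+C'\,\widetilde E.
\]
In the last inequality we replaced $\sigma$ by $\bar\sigma$ and used $|\nabla u|\le M$. Combining the two estimates, we obtain
\begin{equation}\label{energyg}
\int_{\{g>l\}}|s\,\nabla g|^q\,\eta\,dx\le C\int_{\{g>l\}\cap\,{\rm spt}\,\eta}\widetilde E\,dx.
\end{equation}
{\bf Step 5: iteration}. Fix an integer $J\ge6/b$. For $0\le j\le J$, set
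\[
r_j=\frac16-\frac{j}{12\,J},\qquad Z_j=|B_{r_j}\cap\{g>k+2\,j\,\delta\}|.
\]
For $j<J$, take $l=k+(2j+1)\,\delta$, and let $\eta$ be equal to $1$ on $B_{r_{j+1}+2s}$ and supported in $B_{r_j-s}$.

If $y\in B_{r_{j+1}}$ and $g(y)>l+\delta$, then $g(y+s\,e_2)\le l$ by \eqref{thin}. Lemma \ref{lm:cross} and Jensen's inequality give
\[
\fint_{B_{2s}(y)}|s\,\nabla g|^q\,1_{\{g>l\}}\,dx\ge c\,\delta^{2q}.
\]
Integrating in $y$, we see that the left-hand side of \eqref{energyg} is at least $c\,\delta^{2q}\,Z_{j+1}$.

On the other hand, if $g(x)>l$, then $g>l-\delta$ in a disc of radius $c\,\delta\,s\le s$ centered at $x$. By Fubini's theorem and \eqref{E}, the right-hand side of \eqref{energyg} is at most
\[
\frac{C}{(\delta\,s)^2}\int_{B_{r_j}\cap\{g>l-\delta\}}\Big(\int_{B_s(y)}\widetilde E\,dx\Big)\,dy\le\frac{C\,s^b}{\delta^2}\,Z_j.
\]
Since $\delta^{2q+2}=s^{b/2}$, we have shown that $Z_{j+1}\le C\,s^{b/2}\,Z_j$. Hence $Z_J\le C\,s^3$.

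If $g(0)>k+(2J+1)\,\delta$, then $Z_J\ge c\,(\delta\,s)^2=c\,s^{2+4\gamma}$. This is impossible for small $s$, because $4\,\gamma<1$. Thus $g(0)\le k+(2J+1)\,s^{2\gamma}\le k+s^\gamma$.
\end{proof}

\begin{prop}\label{prop:H2}
Under the assumptions of this section, the conclusion of Proposition \ref{prop:H1} holds.
\end{prop}
\begin{proof}
By \eqref{mu}, there is $0<\theta'\le\theta$ such that $(\xi,\sigma)\in\Gamma$ and $|\sigma|_\infty\le\theta'$ imply $|\xi|_\infty\le a$. Lemma \ref{lm:step}, rescaled by $\sqrt s\le s_*$, says that
\begin{equation}\label{induct}
|G_{2s}|_\infty\le k\le\theta\ \mbox{ in }Q_{2\sqrt s}(z)\qquad\Longrightarrow\qquad|G_s(z)|_\infty\le k+s^{\gamma/2},
\end{equation}
whenever $Q_{3\sqrt s}(z)\subset Q_2$. Let $s_j=2^{-j}s_0$, where $s_0\le s_*^2$ is so small that
\[
\sum_{j\ge0}3\,\sqrt{s_j}\le\frac12\qquad\mbox{ and }\qquad\sum_{j\ge0}s_j^{\gamma/2}\le\frac{\theta'}{2}.
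\]
We have $|\sigma|\le C\,|\nabla u|^\alpha$, so that $\|G_{s_0}\|_{L^1(Q_{3/2})}\le C\,\varepsilon^\alpha$. The Lipschitz constant of $G_{s_0}$ is bounded independently of $u$. Hence $|G_{s_0}|_\infty\le\theta'/2$ in $Q_1$ if $\varepsilon$ is small enough.

We now apply \eqref{induct} with $s=s_1,s_2,\dots$, reducing the radius of the cylinder by $2\sqrt{s_j}$ at the $j$-th step. This gives $|G_{s_j}|_\infty\le\theta'$ in $Q_{1/2}$ for every $j$. Since $G_s\to\sigma$ in $L^1_{\rm loc}$ as $s\to0$, we get $|\sigma|_\infty\le\theta'$, and thus $|\nabla u|_\infty\le a$, almost everywhere in $Q_{1/2}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:6}

By Section \ref{sec:2}, it is enough to find a common modulus of continuity in $Q_1$ for the gradients of all $u\in\Sol_M(Q_2)$. For $z\in Q_1$ and $0<r<1$, set
\[
\xi_u(z,r)=\fint_{Q_r(z)}\nabla u\,dt\,dx.
\]
For each $r$, these functions of $z$ are equicontinuous, and they converge almost everywhere to $\nabla u$ as $r\to0$. It therefore suffices to prove that they satisfy the Cauchy condition as $r\to0$, uniformly in $z$ and $u$.

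Suppose that they do not. Then there are $a>0$, $u_n\in\Sol_M(Q_2)$, $z_n\in Q_1$ and radii $0<r_n'<r_n\to0$ such that
\[
|\xi_{u_n}(z_n,r_n)-\xi_{u_n}(z_n,r_n')|\ge a.
\]
{\bf Part 1: selection of an admissible slope}. The curves
\[
\mathcal C_n=\{\xi_{u_n}(z_n,r):r_n'\le r\le r_n\}\subset\overline{B_M}
\]
are compact and connected. Along a subsequence, they converge in the Hausdorff distance to a compact connected set $\mathcal C$ of diameter at least $a$, and $\xi_{u_n}(z_n,r_n')\to\xi'\in\mathcal C$.

Under either (a) or (b), the set $\mathcal N_F$ is closed and totally disconnected. The set $\mathcal C\setminus\{\xi'\}$ is dense in $\mathcal C$, so it cannot be contained in $\mathcal N_F$. We pick an admissible point $\xi\in\mathcal C\setminus\{\xi'\}$ and radii $\rho_n\in[r_n',r_n]$ such that $\xi_{u_n}(z_n,\rho_n)\to\xi$. By Corollary \ref{cor:flat}(1),
\begin{equation}\label{last}
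\fint_{Q_{\rho_n}(z_n)}|\nabla u_n-\xi|\,dt\,dx\to0.
\end{equation}
{\bf Part 2: the slope is trapped}. We rescale $Q_{\rho_n}(z_n)$ to $Q_2$ and tilt at $\xi$, with a fixed element of $\partial F(\xi)$. The resulting solutions belong to one class $\Sol_{M'}(Q_2)$, for one integrand. Depending on whether (H1) or (H2) holds at $\xi$, Proposition \ref{prop:H1} or Proposition \ref{prop:H2} gives
\[
\|\nabla u_n-\xi\|_{L^\infty(Q_{\rho_n/4}(z_n))}\to0.
\]
Together with \eqref{last}, this shows that $\xi_{u_n}(z_n,r)\to\xi$ uniformly for $0<r\le\rho_n$. Taking $r=r_n'$, we find $\xi'=\xi$, contrary to the choice of $\xi$. \qed

\end{document}
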